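# The stochastic heavy ball with polynomial memory: exact rates and a resonance criterion for the central limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gadat, Panloup and Saadane bounded the mean-square error of the stochastic heavy ball with polynomial memory for quadratic objectives only. We find the exact order of the error for all smooth strongly convex objectives, all step exponents $\beta\in(0,1]$ and all memory parameters $r>1/2$. We also give local versions without convexity. We then characterise the Hessians for which the central limit theorem predicted by linearisation holds for all smooth objectives: the square roots of the eigenvalues must satisfy no integer relation of order between $3$ and $1+1/\beta$.

## 1. The problem and previous results

Let $\gamma_n=\gamma n^{-\beta}$ with $\gamma>0$ and $\beta\in(0,1]$. Let $\Gamma_n=\sum_{k\le n}\gamma_k$ and $r>1/2$. The stochastic heavy ball with polynomial memory [GPS] is
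$$
X_{n+1}=X_n-\gamma_{n+1}Y_n,\qquad 
Y_{n+1}=Y_n+\frac{r\gamma_{n+1}}{\Gamma_n}\big(\nabla f(X_n)-Y_n+\xi_{n+1}\big).\tag{1}
$$
Here $(X_1,Y_1)\in\mathbb R^{2d}$ is fixed and $(\xi_n)$ is a martingale difference sequence for a filtration $(\mathcal F_n)$. We write $\mathbb E_n=\mathbb E[\,\cdot\mid\mathcal F_n]$ and
$$
r_c=\frac{1+\beta}{2(1-\beta)}\qquad(r_c=\infty\text{ if }\beta=1).
$$

The best rate I know for (1) is [GPS, Theorem 4(b)]. For **quadratic** $f$ with minimiser $x^\star$, it states that
$$
\mathbb E\big[|X_n-x^\star|^2+\Gamma_n|Y_n|^2\big]=
\begin{cases}O(\gamma_n)&\beta<1,\ r>r_c,\\ O(1/\log n)&\beta=1.\end{cases}
$$
The authors also indicate an upper bound for quadratics when $r<r_c$. Their Remark 5 explains that their method would reach non-quadratic $f$ only under involved conditions linking $r$, $\beta$ and the Hessian. Their central limit theorem (CLT), Theorem 6, covers exponential memory only.

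The closest later results are the following.

- Barakat, Bianchi, Hachem and Schechtman [BBHS] extend the results of [GPS] on almost sure convergence and avoidance of traps. Their CLT requires the damping to have a positive limit, which excludes (1).
- Sebbouh, Gower and Defazio [SGD] prove almost sure rates close to $n^{-1/2}$ for a heavy ball method on convex functions.
- Li, Xiao and Yang [LXY] give CLTs for a semi-implicit momentum recursion on strongly convex functions, including a case of vanishing damping. I have not compared their hypotheses for that case with ours in detail, and I do not claim that Gaussian limits under vanishing damping are new in themselves.
- The noiseless analogue of (1) is $\ddot x+\frac{\alpha}{t}\dot x+\nabla f(x)=0$, with $\alpha=2r-1$. Aujol, Dossal and Rondepierre [ADR] prove the rate $t^{-2g\alpha/(g+2)}$ for it under quadratic growth and the condition $\langle\nabla f(x),x-x^\star\rangle\ge g\,(f(x)-f(x^\star))$. This gives $t^{-\alpha}$ for quadratics.

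## 2. New results

Throughout, $\nabla f(x^\star)=0$, the Hessian $H=D^2f(x^\star)$ is positive definite, and $D^2f$ is Lipschitz near $x^\star$. Put
$$
x_n=X_n-x^\star,\quad v_n=-\sqrt{\Gamma_n/r}\;Y_n,\quad z_n=(x_n,v_n),\quad 
\mathcal E_n=f(X_n)-f(x^\star)+\tfrac12|v_n|^2 .
$$
For strongly convex $f$ with bounded Hessian, $\mathcal E_n\asymp|X_n-x^\star|^2+\Gamma_n|Y_n|^2$. Define
$$
R_n=\begin{cases}\dfrac{r}{r-r_c}\,\gamma_n& r>r_c,\\[2mm] r(1-\beta)\,\gamma_n\log n& r=r_c,\\[1mm] \Gamma_n^{-(r-1/2)}& r<r_c.\end{cases}
$$
Let $(N_p)$ denote the condition $\mathbb E_n|\xi_{n+1}|^p\le C(1+|X_n|^p)$. Condition $(N_2)$ is the variance bound used in the proofs of [GPS].

**Theorem 1 (exact mean-square rate).** Suppose $\mu I\preceq D^2f\preceq LI$ on $\mathbb R^d$, with $\mu>0$.

(a) Under $(N_3)$, $\mathbb E\mathcal E_n=O(R_n)$ for all $r>1/2$ and $\beta\in(0,1]$.

(b) Suppose also that $\mathbb E_n|\xi_{n+1}|^2$ converges a.s. to a constant $\bar\sigma^2>0$. Then $\mathbb E\mathcal E_n/R_n$ converges to a finite positive limit. For $r\ge r_c$ the limit is $\bar\sigma^2/2$.

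(c) In (a), $(N_2)$ suffices if $f$ is quadratic, or if $\beta<1$ and $r\ge\frac{1+2\beta}{2(1-\beta)}$.

Thus the restriction to quadratics is removed with no condition linking $r$ to the Hessian, and $r>r_c$ is necessary as well as sufficient for the rate $\gamma_n$. For $\beta=1$ the true order is $(\log n)^{-(r-1/2)}$. So the bound $O(1/\log n)$ quoted above requires $r\ge3/2$, and it is not sharp when $r>3/2$.

The next two theorems need no convexity. Let $A=\{z_n\to0\}$. Under the hypotheses of [GPS, Theorem 1], $v_n\to0$ a.s., so that $A=\{X_n\to x^\star\}$.

**Theorem 2 (local rates).** Suppose $\sup_n\mathbb E_n|\xi_{n+1}|^2<\infty$ a.s. on $A$.

(a) The sequence $\mathbf 1_A\mathcal E_n/R_n$ is bounded in probability.

(b) If $r<r_c$, then $\mathcal E_n/R_n$ converges a.s. on $A$ to a finite limit $W$.

(c) In (b), suppose also that a.s. on $A$ we have $\liminf_n\mathbb E_n|\xi_{n+1}|^2>0$ and $\sup_n\mathbb E_n|\xi_{n+1}|^p<\infty$, for some fixed $p>2$. Then $W>0$ a.s. on $A$.

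Choose coordinates in which $H=\operatorname{diag}(\omega_1^2,\dots,\omega_d^2)$ with $\omega_j>0$. Call $H$ **$\beta$-resonant** if
$$
k\cdot\omega=0\quad\text{for some }k\in\mathbb Z^d\text{ with }3\le|k|_1\le1+1/\beta .
$$
No $H$ is $\beta$-resonant when $\beta>1/2$. For any $\beta$, the resonant $\omega$ lie in finitely many hyperplanes.

For a covariance matrix $\Sigma$, put $\Sigma^\circ_{ij}=\Sigma_{ij}\mathbf 1_{\omega_i=\omega_j}$ and
$$
\mathcal N=N\big(0,\tfrac12H^{-1}\Sigma^\circ\big)\otimes N\big(0,\tfrac12\Sigma^\circ\big).
$$

**Theorem 3 (resonance criterion).** Let $\beta<1$, $r\ge r_c$ and $\ell=\lfloor1+1/\beta\rfloor$.

(a) Assume that $H$ is not $\beta$-resonant and that $f$ has Lipschitz $\ell$-th derivatives near $x^\star$. Alternatively, assume that $f$ is quadratic near $x^\star$. Suppose $\mathbb P(A)>0$ and that, for some $p>2$ and some deterministic $\Sigma\succ0$, a.s. on $A$,
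$$
\sup_n\mathbb E_n|\xi_{n+1}|^p<\infty,\qquad \mathbb E_n[\xi_{n+1}\xi_{n+1}^{\mathsf T}]\to\Sigma .
$$
Then, conditionally on $A$,
$$
z_n/\sqrt{R_n}\ \Rightarrow\ \mathcal N.\tag{2}
$$

(b) If $H$ is $\beta$-resonant, then (2) fails for some $C^\infty$ strongly convex $f$ with bounded Hessian and $D^2f(x^\star)=H$, and some i.i.d. nondegenerate Gaussian noise.

For example, let $f=\frac12x_1^2+2x_2^2+a\,x_1^2x_2$ near $0$, with $a\ne0$ small, extended as in Section 7. Let the noise be $N(0,\operatorname{diag}(1,2))$. Then (2) holds for every $\beta\in(1/2,1)$ and fails for every $\beta\le1/2$. So, unlike in the CLTs of [GPS, BBHS], the Hessian and the noise covariance do not determine the asymptotic law.

Two questions are left open: whether $(N_2)$ always suffices in Theorem 1(a), and what replaces (2) in the resonant case.

**Credit for methods.** Energies with a cross term $\langle x,v\rangle$ are standard; see [ADR]. Controlling a nonlinearity by a higher moment adapts the "power increase" of [GPS]. Theorem 2(c) follows the pattern of Pemantle's non-convergence argument [P]. Rotating frames and resonant averaging are classical for weakly perturbed oscillators; see Huang and Kuksin [HK].

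## 3. A corrected energy

Put $F(x)=f(x^\star+x)-f(x^\star)$ and
$$
\rho=r-\tfrac12,\qquad b=\tfrac{\beta}{1-\beta}=r_c-\tfrac12,\qquad \lambda=\min(\rho,b),
$$
$$
\delta_n=\frac{\gamma_{n+1}}{\Gamma_n},\quad \varepsilon_n=(r\Gamma_n)^{-1/2},\quad h_n=\frac{\delta_n}{\varepsilon_n},\quad q_n=\sqrt{1+\delta_n},\quad e_n=h_n^2+\varepsilon_n\delta_n .
$$
We use the following elementary facts:

- $h_n^2=r\gamma_{n+1}\delta_n$ and $\gamma_n=O(\Gamma_n^{-\lambda})$;
- $\sum\delta_n=\infty$, while $\sum\delta_n\Gamma_n^{-c}<\infty$ for every $c>0$;
- $e_n=o(\delta_n)$ and $\sum e_n<\infty$;
- if $\beta<1$, then $\delta_n\sim(1-\beta)/n$ and $\gamma_n\Gamma_n^b$ has a positive limit.

Set $c_n=\Gamma_{n+1}^{\rho/2}q_nh_n$ and $S_n=\sum_{k<n}c_k^2$. Summing $c_n^2\sim r\Gamma_n^\rho\gamma_n\delta_n$ gives
$$
S_\infty<\infty\ \text{ if }r<r_c,\qquad S_n\sim\Gamma_n^\rho R_n\to\infty\ \text{ if }r\ge r_c.\tag{3}
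$$

In the new variables, (1) reads
$$
x_{n+1}=x_n+h_nv_n,\qquad v_{n+1}=q_n\big[(1-r\delta_n)v_n-h_n(\nabla F(x_n)+\xi_{n+1})\big].
$$
The remaining estimates of this section hold with deterministic constants when $n$ is large and $|z_n|$ is smaller than a fixed constant. Under the hypothesis of Theorem 1 they hold for all $z_n$. We have $z_{n+1}=\hat z_n-q_nh_n(0,\xi_{n+1})$, where
$$
\hat z_n=z_n+h_n\big(v_n,-\nabla F(x_n)\big)-\rho\delta_n(0,v_n)+O(h_n^2|z_n|)\tag{4}
$$
is $\mathcal F_n$-measurable.

For $\theta\in(0,1)$ define
$$
U_n^\theta(x,v)=F(x)+\tfrac12|v|^2+\theta\rho\varepsilon_n\langle x,v\rangle .
$$
Then $U^\theta_n(z_n)=(1+O(\varepsilon_n))\mathcal E_n\asymp|z_n|^2$.

From $z_n$ to $\hat z_n$, the quantity $F+\frac12|v|^2$ changes by $-\rho\delta_n|v_n|^2+O(h_n^2|z_n|^2)$. The product $\langle x,v\rangle$ changes by
$$h_n\big(|v_n|^2-\langle x_n,\nabla F(x_n)\rangle\big)+O\big((\delta_n+h_n^2)|z_n|^2\big).$$
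Since $\varepsilon_{n+1}=\varepsilon_n(1+O(\delta_n))$, the value $\hat U=U^\theta_{n+1}(\hat z_n)$ satisfies
$$
\hat U=U_n^\theta(z_n)-\rho\delta_n\big[(1-\theta)|v_n|^2+\theta\langle x_n,\nabla F(x_n)\rangle\big]+O(e_n|z_n|^2).\tag{5}
$$

Adding the noise gives, for $p\in[2,3]$,
$$
\mathbb E_nU^\theta_{n+1}(z_{n+1})=\hat U+\tfrac12q_n^2h_n^2\,\mathbb E_n|\xi_{n+1}|^2,\tag{6}
$$
$$
\mathbb E_nU^\theta_{n+1}(z_{n+1})^{p/2}\le\hat U^{p/2}+Ch_n^2\hat U^{p/2-1}\mathbb E_n|\xi_{n+1}|^2+Ch_n^p\,\mathbb E_n|\xi_{n+1}|^p.\tag{7}
$$
To see this, write $2U^\theta_{n+1}=|y|^2$ with
$$y=\Big(\sqrt{2F(x)-\theta^2\rho^2\varepsilon_{n+1}^2|x|^2},\ v+\theta\rho\varepsilon_{n+1}x\Big).$$
The noise adds the centred vector $w=(0,-q_nh_n\xi_{n+1})$ to $y$. This gives (6), and (7) follows from
$$|y+w|^p\le|y|^p+p|y|^{p-2}\langle y,w\rangle+C(|y|^{p-2}|w|^2+|w|^p).$$

Now take $\theta=\frac12$. Since $\frac12\langle x,\nabla F(x)\rangle=F(x)+O(|x|^3)$, the bracket in (5) equals $\mathcal E_n+O(|x_n|^3)$. Put $Q_n=\Gamma_n^\rho U_n^{1/2}(z_n)$, where the superscript is the value of $\theta$. Using $\Gamma_{n+1}=(1+\delta_n)\Gamma_n$, we get $\Gamma_{n+1}^\rho\hat U=(1+a_n)Q_n$ and
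$$
\mathbb E_nQ_{n+1}=(1+a_n)Q_n+\tfrac12c_n^2\,\mathbb E_n|\xi_{n+1}|^2,\qquad |a_n|\le C(e_n+\delta_n|x_n|).\tag{8}
$$
For quadratic $f$ the term $\delta_n|x_n|$ is absent.

## 4. Proof of Theorem 2

**A preliminary rate.** Fix $\lambda'\in(0,\lambda)$ and let $P_n=\Gamma_n^{\lambda'-\rho}Q_n$. By (8) there is $r_1>0$ such that, for large $n$ and $|z_n|\le r_1$,
$$
\mathbb E_nP_{n+1}\le P_n+C\Gamma_n^{\lambda'}h_n^2\,\mathbb E_n|\xi_{n+1}|^2 .
$$
The coefficients $\Gamma_n^{\lambda'}h_n^2=O(\delta_n\Gamma_n^{\lambda'-\lambda})$ are summable.

Stop at the first $n\ge N$ with $|z_n|>r_1$ or $\mathbb E_n|\xi_{n+1}|^2>N$. On the event that this time exceeds $N$, the stopped process plus a deterministic tail sum is a nonnegative supermartingale, so it converges. Almost every path in $A$ is never stopped if $N$ is large enough. Hence
$$
|z_n|^2=O(\Gamma_n^{-\lambda'})\quad\text{a.s. on }A,\ \text{for every }\lambda'<\lambda.\tag{9}
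$$

**Parts (a) and (b).** Let $\tau$ be the first $n\ge N$ with $|z_n|>\Gamma_n^{-\lambda/4}$ or $\mathbb E_n|\xi_{n+1}|^2>N$. By (9), the events $\{\tau=\infty\}$ cover $A$ up to a null set as $N\to\infty$. Fix a large $N$ and work on $\{\tau>N\}$.

Before time $\tau$ we have
$$|a_n|\le\bar a_n:=C(e_n+\delta_n\Gamma_n^{-\lambda/4})\le\tfrac12,\qquad \sum\bar a_n<\infty.$$
By (8), $\mathbb E[Q_{n\wedge\tau};\tau>N]=O(S_n)$. With (3) this proves (a).

If $r<r_c$, then $\sum c_n^2<\infty$. The Robbins–Siegmund almost supermartingale theorem shows that $Q_{n\wedge\tau}$ converges a.s. to a finite limit, which we denote by $Q_\tau$. This proves (b).

**Part (c).** We may assume $p\le3$. Let $\tau$ also stop when $\mathbb E_n|\xi_{n+1}|^p>N$ or $\mathbb E_n|\xi_{n+1}|^2<1/N$. Fix $n\ge N$ and work on $\{\tau>n\}$. Put $T_n=\sum_{k\ge n}c_k^2$ and $y_k=\mathbb E_nQ_{k\wedge\tau}^{p/2}$ for $k\ge n$. By (7) and Young's inequality,
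$$
y_{k+1}\le(1+C\bar a_k)y_k+Cc_k^2y_k^{1-2/p}+Cc_k^p
\le\Big(1+C\bar a_k+\frac{Cc_k^2}{T_n}\Big)y_k+\frac{Cc_k^2}{T_n}T_n^{p/2}.
$$
Since $\sum_{k\ge n}c_k^2/T_n=1$, we get $\sup_ky_k\le C(Q_n+T_n)^{p/2}$, with $C$ independent of $n$.

This bound gives uniform integrability, so iterating (8) yields
$$
\mathbb E_nQ_\tau\ge c\,(Q_n+T_n)\,\mathbb P(\tau=\infty\mid\mathcal F_n),
$$
with $c>0$ independent of $n$. By Hölder's inequality,
$$
\mathbb P(Q_\tau>0\mid\mathcal F_n)\ge c'\,\mathbb P(\tau=\infty\mid\mathcal F_n)^{p/(p-2)}\quad\text{on }\{\tau>n\}.
$$
Let $n\to\infty$. Lévy's zero–one law gives $Q_\tau>0$ a.s. on $\{\tau=\infty\}$. ∎

## 5. Proof of Theorem 1

Strong convexity gives $\langle x,\nabla F(x)\rangle\ge F(x)+\frac\mu2|x|^2\ge gF(x)$, where $g=1+\mu/L$. Take $\theta=2/(2+g)$ and $V_n=U_n^\theta(z_n)$. The bracket in (5) is then at least $\vartheta\mathcal E_n$, where
$$
\vartheta=\frac{2g}{2+g}>\frac23 .
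$$
So $\hat U\le(1-(\vartheta\rho-o(1))\delta_n)V_n$. The contraction rate $\vartheta\rho$ may be smaller than $\rho$, but $V_n^{3/2}$ always contracts at a rate larger than $\rho$. This is why three moments suffice for every condition number.

We use a simple comparison. If $0<\lambda'<\rho'$ and a nonnegative sequence satisfies
$$
\pi_{n+1}\le(1-\rho'\delta_n)\pi_n+C\delta_n\Gamma_n^{-\lambda'}\tag{10}
$$
for large $n$, then $\pi_n=O(\Gamma_n^{-\lambda'})$. This follows by induction from $\Gamma_{n+1}^{-\lambda'}\ge(1-\lambda'\delta_n)\Gamma_n^{-\lambda'}$.

**Part (a).** Let $\pi_n=\mathbb EV_n^{3/2}$, which is finite by $(N_3)$. By (7) with $p=3$,
$$
\pi_{n+1}\le\big(1-(\tfrac32\vartheta\rho-o(1))\delta_n\big)\pi_n+C\delta_n\gamma_n\pi_n^{1/3}+Ch_n^3 .
$$
We have $h_n^3=O(\delta_n\gamma_n^{3/2})$, and $\gamma_n\pi_n^{1/3}\le\eta\pi_n+C_\eta\gamma_n^{3/2}$ for any $\eta>0$. Choose
$$\rho<\rho'<\tfrac32\vartheta\rho,\qquad \lambda<\lambda'<\min(\rho',\tfrac32\lambda).$$
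Then (10) holds. Therefore $\mathbb E|z_n|^3=O(\Gamma_n^{-\lambda'})$, and $\mathbb E|\xi_n|^3$ is bounded.

Taking expectations in (8) gives
$$
\mathbb EQ_{n+1}=(1+O(e_n))\,\mathbb EQ_n+\tfrac12c_n^2\,\mathbb E|\xi_{n+1}|^2+O(\delta_n\Gamma_n^{\rho-\lambda'}).\tag{11}
$$
If $r\le r_c$, then $\lambda'>\rho$ and the last term is summable. If $r>r_c$, then $\lambda'>b$ and it is $o(c_n^2)$. Since $\sum e_n<\infty$, we obtain $\mathbb EQ_n=O(S_n)$. By (3), this is (a).

**Part (b).** By uniform integrability, $\mathbb E|\xi_n|^2\to\bar\sigma^2$.

If $r\ge r_c$, then $\sum_{k<n}e_kS_k=o(S_n)$. Summing (11) gives $\mathbb EQ_n/S_n\to\bar\sigma^2/2$.

If $r<r_c$, then (11) shows that $\mathbb EQ_n$ converges. For large $n$ we have $\mathbb E_nV_{n+1}\le V_n+Ch_n^2$, so $V_n$ converges a.s. Its limit is $0$ because $\pi_n\to0$. Hence $\mathbb P(A)=1$. Theorem 2(c) and Fatou's lemma give $\lim\mathbb EQ_n\ge\mathbb EW>0$.

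**Part (c).** For quadratic $f$, (8) and $(N_2)$ give $\mathbb EQ_{n+1}\le(1+Ce_n)\mathbb EQ_n+Cc_n^2$, which suffices. In the other case $\rho\ge\frac32b$, so $\vartheta\rho>b$. By (6), $\pi_n=\mathbb EV_n$ satisfies (10) with $\lambda'=b$ and some $\rho'\in(b,\vartheta\rho)$. Thus $\mathbb EV_n=O(\gamma_n)$. ∎

## 6. Proof of Theorem 3(a)

Identify $(x,v)$ with $z\in\mathbb C^d$, where $z_j=v_j+i\omega_jx_j$. Products and exponentials of vectors are taken coordinatewise. The Hamiltonian vector field $\mathcal X=(v,-\nabla F(x))$ has linear part $i\omega z$.

Let $B$ be the complex Brownian motion with $\mathbb EB_tB_t^*=t\Sigma^\circ$ and $\mathbb EB_tB_t^{\mathsf T}=0$. Then $B_1$ has law $\mathcal N$.

### Step 1. Normal form

There are a smooth map $\Psi(z)=z+O(|z|^2)$ and an $\mathbb R^d$-valued polynomial $\Omega(w)$ in $|w_1|^2,\dots,|w_d|^2$, with $\Omega(0)=\omega$, such that near $0$
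$$
D\Psi(z)\mathcal X(z)=i\Omega(w)w+O(|z|^\ell),\qquad w=\Psi(z).\tag{12}
$$

- If $\ell=2$, or $f$ is locally quadratic, take $\Psi=\mathrm{id}$ and $\Omega\equiv\omega$. In the quadratic case there is no remainder, and the terms $|z|^\ell$ below are absent.
- If $\ell=3$, remove each quadratic monomial $z^a\bar z^{a'}$ of $\mathcal X_j$ by adding a multiple of it to $z_j$. This is possible when $(a-a')\cdot\omega-\omega_j\ne0$. That number equals $k\cdot\omega$ with $|k|_1\in\{1,3\}$, so it is nonzero. Again $\Omega\equiv\omega$.
- If $\ell\ge4$, the $\omega_j$ are distinct, since doubling a relation of order 2 gives one of order 4. So there is no relation with $0<|k|_1\le\ell$. Under this condition Birkhoff's theorem [A, Appendix 7] applies to the degree-$\ell$ Taylor polynomial of $F+\frac12|v|^2$. It gives a smooth symplectic change of variables, tangent to the identity, after which this Hamiltonian is a polynomial in the $|w_j|^2$ plus $O(|w|^{\ell+1})$. Hamilton's equations give (12).

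Modify $\Psi$ away from $0$ so that $D\Psi$ and $D^2\Psi$ are bounded. Set
$$
w_n=\Psi(z_n),\qquad y_n=w_n+\varepsilon_n\kappa\bar w_n,\qquad \kappa_j=\frac{i\rho}{4\omega_j}.
$$
Let $d_n=h_n|z_n|^\ell+\delta_n|z_n|^2+e_n|z_n|$. For small $z_n$, (4) and (12) give
$$
\Psi(\hat z_n)=w_n+ih_n\Omega(w_n)w_n-\tfrac{\rho}{2}\delta_n(w_n+\bar w_n)+O(d_n),
$$
$$
\varepsilon_{n+1}\overline{\Psi(\hat z_n)}=\varepsilon_n\bar w_n-i\delta_n\omega\bar w_n+O(d_n).
$$
Because $2i\omega_j\kappa_j=-\rho/2$, these combine to
$$
y_{n+1}=(1+\delta_n)^{-\rho/2}e^{ih_n\Omega(w_n)}y_n-q_nh_nJ_n\xi_{n+1}+O(d_n+h_n^2|\xi_{n+1}|^2).\tag{13}
$$
Here $J_n=I+O(|z_n|+\varepsilon_n)$ is an $\mathcal F_n$-measurable complex matrix.

### Step 2. A martingale in a rotating frame

Since $r\ge r_c$, (9) says that
$$
|z_n|=o(n^\eta\sqrt{\gamma_n})\quad\text{a.s. on }A,\ \text{for every }\eta>0.\tag{14}
$$
Fix a small $\eta>0$. By Egorov's theorem there are an event $A'\subset A$ with $\mathbb P(A\setminus A')$ arbitrarily small, an integer $N$, and a deterministic sequence $o_n\to0$, such that on $A'$, for all $n\ge N$,
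$$
|z_n|\le n^\eta\sqrt{\gamma_n},\qquad \mathbb E_n|\xi_{n+1}|^p\le N,\qquad \big|\mathbb E_n\xi_{n+1}\xi_{n+1}^{\mathsf T}-\Sigma\big|\le o_n.\tag{15}
$$
It suffices to prove (2) under $\mathbb P'=\mathbb P(\cdot\mid A')$.

When (15) holds at time $n$, put $(\Omega_n,J'_n,\xi'_{n+1})=(\Omega(w_n),J_n,\xi_{n+1})$. Otherwise use $\omega$, $I$ and an independent $N(0,\Sigma)$ variable, enlarging the filtration accordingly. Starting from $\Theta_N=M_N=0$, define
$$
\Theta_{n+1}=\Theta_n+h_n\Omega_n,\qquad M_{n+1}=M_n-c_ne^{-i\Theta_{n+1}}J_n'\xi'_{n+1},\qquad \zeta_n=\Gamma_n^{\rho/2}e^{-i\Theta_n}y_n .
$$
Since $\Theta_{n+1}$ is $\mathcal F_n$-measurable, $M$ is a $\mathbb P$-martingale.

On $A'$, divide the four error terms in (13) by $\delta_n\sqrt{\gamma_n}$. Up to constants, the quotients are at most
$$
n^{(1-\beta\ell)/2+\ell\eta},\qquad n^{-\beta/2+2\eta},\qquad(\gamma_n+\varepsilon_n)n^\eta,\qquad\sqrt{\gamma_n}\,|\xi'_{n+1}|^2 .
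$$
We have $\beta\ell>1$ and $\Gamma_n^{\rho/2}\delta_n\sqrt{\gamma_n}\asymp c_nn^{-1/2}$. So, if $\eta$ is small enough, on $A'$
$$
|(\zeta_{n+1}-\zeta_n)-(M_{n+1}-M_n)|\le Cc_nn^{-1/2-\eta}(1+|\xi'_{n+1}|^2).\tag{16}
$$

**Lemma 4.** Let $m=m_n\to\infty$ satisfy $\sum_{l=m}^{n-1}h_l\to\infty$. Let $B^n$ be the piecewise linear path on $[0,1]$ with
$$
B^n_{t_l}=\frac{\zeta_l-\zeta_m}{\sqrt{S_n-S_m}},\qquad t_l=\frac{S_l-S_m}{S_n-S_m},\qquad m\le l\le n .
$$
Under $\mathbb P'$, $B^n\Rightarrow B$. Moreover $B^n$ is asymptotically independent of any tight sequence of $\mathcal F_m$-measurable random vectors.

*Proof.* By Cauchy–Schwarz, the sum over $m\le l<n$ of the right side of (16) has expectation $O(m^{-\eta}\sqrt{S_n-S_m})$. So we may replace $\zeta$ by $M$.

Write $c_l^2\sim Cl^\alpha h_l$, with $\alpha$ real. For $l\in[m,n]$, the sum of the $h_j$ over $j\in[m,n)\cap[l/2,2l]$ tends to infinity uniformly in $l$. Hence
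$$\max_{m\le l\le n}l^\alpha=o(S_n-S_m).$$
In particular $\max c_l^2=o(S_n-S_m)$, which gives Lyapunov's condition of order $p$.

The increment $\Delta=M_{l+1}-M_l$ satisfies
$$
\mathbb E_l\Delta_j\bar\Delta_k=c_l^2\big(e^{-i(\Theta_{l+1,j}-\Theta_{l+1,k})}\Sigma_{jk}+o(1)\big),
$$
$$
\mathbb E_l\Delta_j\Delta_k=c_l^2\big(e^{-i(\Theta_{l+1,j}+\Theta_{l+1,k})}\Sigma_{jk}+o(1)\big).
$$
If $\omega_j=\omega_k$, the first phase vanishes, because then $j=k$ or $\Omega\equiv\omega$. Every other phase $\Phi$ satisfies $\Phi_{l+1}-\Phi_l=h_l(\varpi+o(1))$ with $\varpi\neq0$. Therefore
$$
h_le^{-i\Phi_{l+1}}=\frac{i}{\varpi}\big(e^{-i\Phi_{l+1}}-e^{-i\Phi_l}\big)+o(h_l).
$$
By summation by parts, all partial sums of $c_l^2e^{-i\Phi_{l+1}}$ over the window are $O(\max l^\alpha)+o(S_n-S_m)=o(S_n-S_m)$.

So the normalised predictable covariances converge to those of $B$. Together with Lyapunov's condition, this gives convergence to $B$ under $\mathbb P$, by the martingale functional CLT [JS, Theorem VIII.3.33].

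All these martingale bounds are deterministic. The convergence therefore also holds conditionally on any sequence of non-null events in $\mathcal F_{m_n}$, which gives asymptotic independence. Finally, $\mathbb P(A'\mid\mathcal F_m)\to\mathbf 1_{A'}$ in $L^1$, so both conclusions pass to $\mathbb P'$. ∎

From now on we work under $\mathbb P'$. Choose $m_n\to\infty$ so slowly that $S_m/S_n\to0$ and $\zeta_m/\sqrt{S_n}\to0$ in probability. Lemma 4, (3) and $|y_n-z_n|=o(|z_n|)$ give
$$
\zeta_n/\sqrt{S_n}\Rightarrow B_1,\qquad z_n/\sqrt{R_n}=e^{i\Theta_n}\zeta_n/\sqrt{S_n}+o_P(1).\tag{17}
$$

If $\Omega\equiv\omega$, then $\Theta_n$ is a deterministic multiple of $\omega$. The rotations $e^{it\omega}$ preserve the law of $B_1$ and lie in a compact group, so (2) follows. This settles $\ell\le3$ and the quadratic case.

### Step 3. The random phases

Let $\ell\ge4$. Now $\Theta_n$ depends on the path, and we must show that it does not change the limit law. The $\omega_j$ are distinct, so the coordinates of $B$ are independent nondegenerate isotropic planar Brownian motions.

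By Fejér's theorem, it suffices to test (2) on continuous compactly supported functions $\varphi$ that satisfy $\varphi(e^{i\theta}u)=e^{ik\cdot\theta}\varphi(u)$ for all $\theta\in\mathbb R^d$ and some $k\in\mathbb Z^d$. The case $k=0$ follows from (17). For $k\ne0$ we have $\mathbb E\varphi(B_1)=0$, and we must prove
$$
D_n:=\mathbb E'\big[e^{ik\cdot\Theta_n}\varphi(\zeta_n/\sqrt{S_n})\big]\to0 .
$$

Put $\psi=k\cdot(\Omega-\omega)$. For $N\le m<n$,
$$
e^{ik\cdot\Theta_n}=\chi_n\exp\Big(i\sum_{l=m}^{n-1}h_l\psi(w_l)\Big),\tag{18}
$$
where $\chi_n$ is $\mathcal F_m$-measurable and $|\chi_n|=1$. The polynomial $\psi$ depends only on the moduli of the coordinates, so
$$
\psi(w_l)=\psi\Big(\Gamma_l^{-\rho/2}\big(\zeta_l+O(\varepsilon_l|\zeta_l|)\big)\Big).\tag{19}
$$
If $\psi\not\equiv0$, let $P$ be its lowest nonzero homogeneous part, of degree $2s\ge2$. Put $\nu=\frac{1-\beta}2-s\beta$, so that $h_l\gamma_l^s\sim Cl^{\nu-1}$.

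**Case 1: $\psi\equiv0$, or $\nu<0$.** By (14), $\sum h_l|\psi(w_l)|<\infty$ a.s. With the slowly growing $m_n$ used for (17), the sum in (18) tends to $0$. By Lemma 4, $\chi_n$ is asymptotically independent of $\zeta_n/\sqrt{S_n}$. Hence $D_n\to0$.

**Case 2: $\nu=0$ and $r>r_c$.** Here $S_n$ is asymptotic to a multiple of a positive power of $n$. Fix $t_0\in(0,1)$ and take $m\sim cn$ with $S_m/S_n\to t_0$.

By Lemma 4, (17) and (19), every subsequence has a further subsequence along which
$$
\Big(\chi_n,\ \frac{\zeta_n}{\sqrt{S_n}},\ \sum_{l=m}^{n-1}h_l\psi(w_l)\Big)\Rightarrow\Big(\chi,\ B_1,\ C\int_{t_0}^1P(B_t/\sqrt t)\,\frac{dt}t\Big).
$$
The increments of $B$ after time $t_0$ are independent of $(\chi,B_{t_0})$.

Condition on $\chi$, $B_{t_0}$ and the moduli $(|B_{t,j}|)_{t\ge t_0}$. This determines the integral. By the skew-product representation [RY, Chapter V, §2], the increments of $\arg B_{t,j}$ over $[t_0,1]$ are then independent centred Gaussians with variances $\frac12\Sigma_{jj}\int_{t_0}^1|B_{t,j}|^{-2}dt$. Therefore
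$$
\limsup_n|D_n|\le\|\varphi\|_\infty\,\mathbb E\exp\Big(-\frac14\sum_jk_j^2\Sigma_{jj}\int_{t_0}^1\frac{dt}{|B_{t,j}|^2}\Big).
$$
By the law of the iterated logarithm, these integrals diverge a.s. as $t_0\downarrow0$. Hence $D_n\to0$.

**Case 3: $\nu>0$, or $\nu=0$ and $r=r_c$.** We show that a short final window already randomises the phase. Fix $\Lambda>0$ and put
$$
T=\Lambda^{2/3}(h_nR_n^{2s-1})^{-1/3},\qquad m=n-\lfloor T/h_n\rfloor,\qquad \sigma_n^2=\frac{S_n-S_m}{S_n}.
$$
Then $T\to\infty$, and
$$\Big(\frac{n-m}{n}\Big)^3\asymp n^{-2\nu}\Big(\frac{\gamma_n}{R_n}\Big)^{2s-1}\to0.$$
So Lemma 4 applies, and $\sigma_n^2\sim Th_n/R_n$. Since $h_n^2/R_n=O(1/n)$ and $h_n/R_n\ge c\,\varepsilon_n/\log n$, it follows that
$$
\sigma_n\to0,\qquad \varepsilon_n=o(\sigma_n),\qquad TR_n^s\sigma_n\to\Lambda .
$$

Let $G_n=\zeta_m/\sqrt{S_n}$. By (17), $G_n\Rightarrow G$, where $G$ has law $\mathcal N$. We have $\zeta_l/\sqrt{S_n}=G_n+\sigma_nB^n_{t_l}$. Taylor's formula in (19) gives, uniformly in $m\le l\le n$,
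$$
\psi(w_l)=\psi(\Gamma_l^{-\rho/2}\zeta_m)+R_n^s\sigma_n\big(DP(G_n)[B^n_{t_l}]+o_P(1)\big).
$$
The first term is $\mathcal F_m$-measurable. So the sum in (18) equals an $\mathcal F_m$-measurable real variable plus
$$\Lambda\,DP(G_n)\Big[\int_0^1B^n_t\,dt\Big]+o_P(1).$$
Also $\varphi(\zeta_n/\sqrt{S_n})=\varphi(G_n)+o_P(1)$. By the independence in Lemma 4,
$$
\limsup_n|D_n|\le\|\varphi\|_\infty\,\mathbb Ee^{-\Lambda^2\mathcal V(G)/2},\qquad \mathcal V(u)=\operatorname{Var}\Big(DP(u)\Big[\int_0^1B_t\,dt\Big]\Big).
$$
The polynomial $P$ is nonconstant and $G$ has a density, so $DP(G)\ne0$ a.s. Thus $\mathcal V(G)>0$ a.s. Letting $\Lambda\to\infty$ gives $D_n\to0$. ∎

## 7. Proof of Theorem 3(b)

Let $k\cdot\omega=0$ with $D=|k|_1\in[3,1+1/\beta]$. Take
$$
f(x)=\tfrac12\langle x,Hx\rangle+a\,\chi(x)P(x),\qquad P(x)=\prod_jx_j^{|k_j|}.
$$
Here $\chi$ is smooth, compactly supported and equal to $1$ near $0$. The constant $a\ne0$ is small enough that $f$ is strongly convex.

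Let the $\xi_n$ be i.i.d. $N(0,\operatorname{diag}(\sigma_j^2))$, with $\sigma_j>0$ chosen so that
$$
\sum_jk_j\omega_j/\sigma_j^2\ne0.\tag{20}
$$
As in Section 5, $\mathbb P(A)=1$. In the coordinates $u_j=v_j+i\omega_jx_j=|u_j|e^{i\theta_j}$, the law $\mathcal N$ has density proportional to $\exp(-\sum_j|u_j|^2/\sigma_j^2)$.

Suppose, for a contradiction, that $u^{(n)}=z_n/\sqrt{R_n}\Rightarrow\mathcal N$. Consider the test function
$$
\varphi(u)=\chi_0(|u|^2)\prod_{k_j>0}u_j^{k_j}\prod_{k_j<0}\bar u_j^{-k_j},
$$
where $\chi_0\ge0$ is smooth and compactly supported, with $\chi_0(0)=1$. Since $k\cdot\omega=0$, the function $\varphi$ is invariant under the linear flow $u\mapsto e^{it\omega}u$.

We have
$$\sqrt{R_n/R_{n+1}}=1+\tfrac b2\delta_n+o(\delta_n),\qquad h_n^2/R_n=(r-r_c)\delta_n+o(\delta_n).$$
Expand $\varphi(u^{(n+1)})$ using (4). The linear flow contributes nothing to first order. The second-order drift terms are $O(h_n^2)=o(\delta_n)$, and the third-order noise terms have expectation $O(\delta_n^{3/2})$. These bounds are uniform in $u^{(n)}$, because $\varphi$ has compact support and the drift is $O(h_n|u^{(n)}|)$. We obtain
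$$
\mathbb E\varphi(u^{(n+1)})-\mathbb E\varphi(u^{(n)})
=\delta_n\,\mathbb E\mathcal L\varphi(u^{(n)})-a\delta_nK_n\,\mathbb E\big[(\nabla P\cdot\nabla_v\varphi)(u^{(n)})\big]+o(\delta_n),\tag{21}
$$
where
$$
\mathcal L=-\rho\,v\cdot\nabla_v+\frac b2(x\cdot\nabla_x+v\cdot\nabla_v)+\frac{r-r_c}2\sum_j\sigma_j^2\partial_{v_j}^2
$$
and
$$
K_n=R_n^{(D-2)/2}/\varepsilon_n\ \ge\ c\,n^{(1-\beta(D-1))/2}\ \ge\ c>0 .
$$

By assumption, the two expectations on the right of (21) converge to the corresponding integrals against $\mathcal N$. We compute both.

Integration by parts turns $\int\mathcal L\varphi\,d\mathcal N$ into the integral of $\varphi$ times a polynomial of degree at most 2. This vanishes, because $\varphi$ has angular frequency $k$ and $|k|_1\ge3$.

For the second integral, integrate by parts in $v_j$, use $v_j\partial_{x_j}P=\omega_j\partial_{\theta_j}P$, and integrate by parts in $\theta_j$:
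$$
\mathcal I:=\int\nabla P\cdot\nabla_v\varphi\,d\mathcal N=\sum_j\frac{2\omega_j}{\sigma_j^2}\int\varphi\,\partial_{\theta_j}P\,d\mathcal N
=-2i\Big(\sum_j\frac{k_j\omega_j}{\sigma_j^2}\Big)\int P\varphi\,d\mathcal N .
$$
The last integral is a positive multiple of $\prod_j\int_0^{2\pi}(\sin\theta)^{|k_j|}e^{ik_j\theta}d\theta$, and each factor is nonzero. By (20), $\mathcal I\ne0$.

Since $K_n\ge c$, the right side of (21) equals $-a\delta_nK_n(\mathcal I+o(1))$. But $\sum\delta_nK_n=\infty$, so $|\mathbb E\varphi(u^{(n)})|\to\infty$. This contradicts the boundedness of $\varphi$. ∎

## References

- [A] V. I. Arnold, *Mathematical Methods of Classical Mechanics*, 2nd ed., Springer, 1989.
- [ADR] J.-F. Aujol, C. Dossal, A. Rondepierre, *Optimal convergence rates for Nesterov acceleration*, arXiv:1805.05719.
- [BBHS] A. Barakat, P. Bianchi, W. Hachem, S. Schechtman, *Stochastic optimization with momentum: convergence, fluctuations, and traps avoidance*, arXiv:2012.04002.
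- [GPS] S. Gadat, F. Panloup, S. Saadane, *Stochastic heavy ball*, arXiv:1609.04228; Electron. J. Stat. 12 (2018), 461–529. Statements and numbering refer to the 2016 preprint.
- [HK] G. Huang, S. Kuksin, *Averaging and mixing for stochastic perturbations of linear conservative systems*, arXiv:2206.00605.
- [JS] J. Jacod, A. N. Shiryaev, *Limit Theorems for Stochastic Processes*, 2nd ed., Springer, 2003.
- [LXY] T. Li, T. Xiao, G. Yang, *Revisiting the central limit theorems for the SGD-type methods*, arXiv:2207.11755.
- [P] R. Pemantle, *Nonconvergence to unstable points in urn models and stochastic approximations*, Ann. Probab. 18 (1990), 698–712.
- [RY] D. Revuz, M. Yor, *Continuous Martingales and Brownian Motion*, 3rd ed., Springer, 1999.
- [SGD] O. Sebbouh, R. M. Gower, A. Defazio, *Almost sure convergence rates for stochastic gradient descent and stochastic heavy ball*, arXiv:2006.07867.
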